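\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ann}{Ann}

\title[Minimal twists and the boundary]{Minimal twists and the boundary of an affine invariant submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

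\section{Introduction}

\head{Motivation and main result.}
An affine invariant submanifold $\cM$ of a stratum $\cH$ of translation surfaces is a connected, properly immersed manifold that is locally cut out by real homogeneous linear equations on periods. To study $\cM$ by induction one lets part of a surface shrink away, and one must then know which equations hold on the limit. Mirzakhani and Wright \cite{MW} determined these equations in the ``what you see is what you get'' partial compactification of $\cH$. We give a short proof of their theorem.

\begin{thm}[Main Theorem, informal version]\label{T:intro}
The boundary of $\cM$ is a finite union of affine invariant submanifolds. Their tangent spaces are obtained by intersecting the tangent space to $\cM$ with the tangent space to the boundary stratum.
\end{thm}

The precise statement is Theorem \ref{T:main}. It contains both parts of \cite[Theorem 2.9]{MW}. It also gives the formula for limits with several components, which is conditional in \cite{MW} and was first proved by Chen and Wright \cite{CW}.

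The proof of Theorem \ref{T:intro} quotes three results: the horocycle flow theorems of Minsky-Weiss and of Smillie-Weiss, and Wright's Cylinder Deformation Theorem. It uses no algebraic geometry and no result of \cite{MW}, and it needs neither Filip's algebraicity theorem nor the theorem of Eskin-Mirzakhani-Mohammadi. The latter enters only in part (2) of Theorem \ref{T:main}, on projecting a limit to one of its components.

\head{Idea of proof.}
The main difficulty is to show that a limit of surfaces in $\cM$ satisfies the limiting equations. This is not automatic: in \cite[Section 4]{CW} a linear equation holds along a degenerating family and fails on its limit. Call a positive combination of the classes dual to parallel cylinders a twist. We argue in three steps.
\begin{enumerate}
\item Twists tangent to $\cM$ with minimal support have only finitely many shapes. Indeed, stretch the support until it nearly fills the surface, and use horocycle flow to approach a horizontally periodic surface. Minimality forces the twist to come from this one surface.
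\item Hence the standard twist in any direction is a sum of tangent twists of finitely many shapes. This property, which we call tameness, passes to limits, because the terms of such a twist survive or vanish together.
\item A tame subspace contains $\Im\omega$, because $\Im\omega$ can be approximated using nearly horizontal cylinders.
\end{enumerate}
A dimension count then gives the local structure of the boundary.

\head{Notes and references.}
The original proof combines the Cylinder Finiteness Theorem, a partial converse to the Cylinder Deformation Theorem, and a theory of recognizable twists with the results of \cite{EM,EMM} and \cite{Wfield}. Chen and Wright \cite{CW} found a shorter proof, based on Filip's theorem \cite{Fi} that $\cM$ is an algebraic variety together with cylinder deformations and \cite[Proposition 2.6]{MW}. Benirschke \cite{Ben} gave a third proof, using algebraicity and the moduli space of multi-scale differentials. These two papers also show that the boundary is algebraic, and \cite{Ben} treats meromorphic strata. We do not reprove those results.

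Our argument is closest to the original one. Theorem \ref{T:shapes} is a variant of the Cylinder Finiteness Theorem, and both the normalizations and the intersection argument in its proof are adapted from the proof of \cite[Proposition 5.4]{MW}. Tameness plays the role of recognizability. There are two new points. First, by using minimal twists and a periodic limit we obtain finiteness from a single compactness argument. Second, Proposition \ref{P:periods} replaces the appeal to orbit closure theorems or algebraicity, and is insensitive to the number of components. Horocycle flow on products of strata is treated in \cite{Zh}, but a slit construction lets us quote only the connected case.

\head{Organization.}
Section \ref{S:statement} states the main theorem and three elementary lemmas on convergence, whose proofs are in Section \ref{S:basic}. Section \ref{S:twists} recalls the results we quote. Section \ref{S:minimal} carries out step (1), and Section \ref{S:tame} carries out steps (2) and (3). The main theorem is proved in Section \ref{S:boundary}.

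\section{Multicomponent surfaces and statement of main result}\label{S:statement}

\subsection{Conventions}
A translation surface $X=(X,\omega,\Sigma)$ may have finitely many components, which we label. The finite set $\Sigma$ of marked points contains the zeros of $\omega$ and meets every component. We write $H^1(X)$ for $H^1(X,\Sigma,\bR)$ and $L_\bC$ for $L\otimes\bC$. As usual we work in orbifold charts and speak of manifolds.

A point of an affine invariant submanifold $\cM$ is a surface $X$ together with a branch through it, as in \cite[Section 2.1]{LNW}. Let $T_X\subset H^1(X)$ be the real tangent space of this branch. Since the immersion is proper, any path in the stratum that starts at $X$ and has periods in the parallel transport of $(T_X)_\bC$ lifts to $\cM$. In particular $GL^+(2,\bR)$ acts on $\cM$.

Cylinders are open, maximal, and free of marked points. An oriented cylinder $C$ has a height $h_C$, circumference $c_C$, direction $\theta_C$ and core curve $\gamma_C$. Let $\gamma_C^*\in H^1(X)$ be intersection number with $\gamma_C$. The sign is chosen so that $h_C\gamma_C^*$ is represented by the form equal to $\Im(e^{-i\theta_C}\omega)$ on $C$ and to zero elsewhere.

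\subsection{Convergence}
We use the notion of \cite[Definition 2.2]{MW}. The injectivity radius at a point is the radius of the largest embedded flat disc, centered there, that avoids the marked points.

\begin{defn}\label{D:converge}
A sequence $X_n=(X_n,\omega_n,\Sigma_n)$ in a fixed stratum \emph{converges} to $Y=(Y,\omega,\Sigma)$ if there are unions $U_n$ of discs shrinking to the points of $\Sigma$, and smooth embeddings $g_n\colon Y\setminus U_n\to X_n\setminus\Sigma_n$, such that
\begin{enumerate}
\item[(a)] $g_n^*\omega_n\to\omega$ uniformly on compact subsets of $Y\setminus\Sigma$, and
\item[(b)] off the image of $g_n$, the injectivity radius tends uniformly to zero.
\end{enumerate}
The boundary $\partial\cM$ of $\cM\subset\cH$ is the set of limits of sequences in $\cM$ that lie outside $\cH$.
\end{defn}

Ordinary convergence in a stratum is a special case. We regard the $g_n$ as part of the data of a convergent sequence. Represent a class in $H^1(Y)$ by a closed form that vanishes near $\overline{U_n}$, push it forward by $g_n$, and extend by zero. This defines
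$$\iota_n\colon H^1(Y)\to H^1(X_n).$$
It is the pullback by the collapse map $f_n$ of \cite{MW}. Its image is therefore $\Ann(V_n)$, where $V_n$, the space of vanishing cycles, is the kernel of $f_n$ on relative homology. The following lemmas are versions of Proposition 2.6 and Lemma 2.15 of \cite{MW}.

\begin{lem}\label{L:inj}
For large $n$ the map $\iota_n$ is injective, and so identifies $\Ann(V_n)$ with the fixed space $H^1(Y)$. In particular, $\partial\cM$ meets only finitely many strata.
\end{lem}

\begin{lem}\label{L:deform}
Each $Y$ has a period chart $\xi\mapsto Y+\xi$, defined on an open ball $B$ about $0$ in $H^1(Y)_\bC$, whose surfaces share one underlying smooth surface and which has the following properties.
\begin{enumerate}
\item If $X_n\to Y$, then for large $n$ there is a continuous family $X_n+\xi$, $\xi\in B$, of deformations of $X_n$ with periods $[\omega_n]+\iota_n\xi$. If $\xi_n\to\xi$ in $B$, then $X_n+\xi_n\to Y+\xi$, using the same maps $g_n$.
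\item If $\xi_k\to0$, and $X_{k,n}\in\cH$ converges to $Y+\xi_k$ for each $k$, then $X_{k,n(k)}\to Y$, using the same maps, whenever $n(k)$ grows quickly enough.
\end{enumerate}
\end{lem}

\begin{lem}\label{L:cyl}
Suppose $X_n\to Y$.
\begin{enumerate}
\item For large $n$, each cylinder $C$ on $Y$ has a \emph{continuation} $C_n$ on $X_n$. This is a cylinder with $\gamma_{C_n}^*=\iota_n\gamma_C^*$ whose height, circumference and direction converge to those of $C$.
\item Cylinders $C_n\subset X_n$ with heights bounded below, and with circumferences bounded above and below, are along a subsequence the continuations of one cylinder on $Y$.
\end{enumerate}
\end{lem}

Here and below, ``bounded below'' means by a positive constant.

\subsection{Statement of results}
For a sequence $X_n\in\cM$ converging to $Y$, set
$$L_n=\iota_n^{-1}(T_{X_n})\subset H^1(Y).$$
Thus $\iota_n$ identifies $L_n$ with $T_{X_n}\cap\Ann(V_n)$.

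\begin{thm}[Main Theorem]\label{T:main}
Let $\cM$ be an affine invariant submanifold of a stratum of connected surfaces. Then $\partial\cM$ is the union of finitely many affine invariant submanifolds $\cN_i$ of strata of possibly disconnected surfaces, such that the following hold whenever $X_n\in\cM$ converges to $Y\in\partial\cM$.
\begin{enumerate}
\item For all large $n$, $L_n$ is the tangent space at $Y$ to a branch of some $\cN_i$. Every branch of every $\cN_i$ arises in this way from some sequence.
\item Let $\pi$ be the projection to one component of $Y$. For all large $n$, $\pi_*L_n$ is the tangent space at $\pi(Y)$ to a branch of an affine invariant submanifold.
\end{enumerate}
\end{thm}

Only finitely many branches of the $\cN_i$ pass through $Y$, so one of them occurs for infinitely many $n$. This is the formulation in \cite{MW}.

\section{Cylinder twists}\label{S:twists}

A \emph{twist} is a class $\tau=\sum_{C\in\cC}t_C\gamma_C^*$, where all $t_C>0$ and the \emph{support} $\cC$ is a nonempty set of cylinders with a common direction $\theta$. The classes $\gamma_C^*$ in one direction are linearly independent, since each cylinder is crossed by a saddle connection that enters no other. The \emph{standard twist} of $\cC$ has $t_C=h_C$. The standard twist of a direction is that of the set of all cylinders in this direction.

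To \emph{stretch} along $\tau$ is to increase each $h_C$ by $st_C$, for some $s\geq0$, leaving the rest of the surface alone. This adds $ise^{i\theta}\tau$ to the periods, so it stays in $\cM$ if $\tau\in T_X$.

Two cylinders or saddle connections on $X\in\cM$ are \emph{$\cM$-parallel} if their homology classes give proportional functionals on $T_X$. They then stay parallel, with a constant ratio of lengths, under any deformation in $\cM$ along which they persist.

We quote three results about strata of connected surfaces, writing $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. They are \cite[Theorem 5.1]{Wcyl}, a standard consequence of \cite[Theorem 6.3]{MinW} (see \cite[Section 5]{CWY}), and \cite[Corollary 6]{SW}.

\begin{thm}[Cylinder Deformation Theorem]\label{T:CDT}
The standard twist of an equivalence class of $\cM$-parallel cylinders on $X\in\cM$ lies in $T_X$.
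\end{thm}

\begin{thm}[Minsky-Weiss]\label{T:MinW}
Given $\e>0$, each stratum has a compact subset $K$ with the following property. If $X$ has area $1$ and has no horizontal saddle connection shorter than $1$, then $\{s>0:u_sX\in K\}$ has lower density at least $1-\e$.
\end{thm}

\begin{thm}[Smillie-Weiss]\label{T:SW}
The closure of any $u_s$ orbit contains a horizontally periodic surface.
\end{thm}

We also need one observation.

\begin{lem}\label{L:cross}
Let $C_n$ be cylinders with heights bounded below and slopes tending to $0$. Let $w_n$ be a saddle connection, or a cylinder other than $C_n$, on the same surface as $C_n$, with bounded length and slope tending to $0$. Then $w_n$ and $C_n$ are disjoint for large $n$.
\end{lem}

\begin{proof}
Otherwise $w_n$, or a closed leaf of it, crosses $C_n$ at an angle $\alpha_n\to0$. It then has length at least $h_{C_n}/|\sin\alpha_n|$.
\end{proof}

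\section{Minimal twists}\label{S:minimal}

The \emph{shape} of a twist is the set of all ratios $t_C/t_{C'}$ and $c_C/c_{C'}$ with $C,C'$ in its support. A twist $\tau\in T_X$ is \emph{minimal} if its support $\cC$ consists of $\cM$-parallel cylinders and
$$T_X\cap\operatorname{span}\{\gamma_C^*:C\in\cC\}=\bR\tau.$$

\begin{thm}\label{T:shapes}
The minimal twists on surfaces in $\cM$ have only finitely many shapes.
\end{thm}

\begin{proof}
Suppose that $\tau_n$ are minimal twists of distinct shapes on surfaces $X_n\in\cM$, with supports $\cC_n$. Minimality and shape are unaffected by deformations in $\cM$ along which the support persists. We use this to arrange three things.

First, we may assume that $\cC_n$ is horizontal and that every horizontal saddle connection is $\cM$-parallel to it. To achieve this, rotate, and then perturb $\Im\omega_n$ generically in the hyperplane of $T_{X_n}$ on which the core curves of $\cC_n$ vanish. An integral class that is annihilated by a generic point of this hyperplane is annihilated by all of it. Second, stretching along $\tau_n$, we may assume that $\cC_n$ covers all but $1/n$ of the total area. This does not affect horizontal saddle connections. Third, applying a diagonal matrix, we may assume that the area is $1$ and that a shortest horizontal saddle connection $w_n$ has length $1$.

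Horocycle flow preserves all of this. By Theorem \ref{T:MinW}, after flowing each $X_n$ and passing to a subsequence, the $X_n$ converge in the stratum. By Theorem \ref{T:SW} the horocycle orbit closure of the limit contains a horizontally periodic surface $Z$. Flowing again and taking a diagonal subsequence, we may assume $X_n\to Z$. By properness we may assume that the convergence takes place in $\cM$, so that $T_{X_n}=T_Z$ in a chart at $Z$.

Let $\cD$ be an equivalence class of $\cM$-parallel horizontal cylinders on $Z$, and let $\sigma$ be its standard twist. Then $\sigma\in T_{X_n}$ by Theorem \ref{T:CDT}. Take $n$ large, and write $\cD$ also for the continuations of these cylinders to $X_n$, where they still have a common direction. By Lemma \ref{L:cross} they miss $w_n$, so $\sigma(w_n)=0$. Since $w_n$ is $\cM$-parallel to $\cC_n$, it follows that $\sigma(\gamma_C)=0$ for all $C\in\cC_n$. All crossings of $\gamma_C$ with cylinders of $\cD$ have the same sign, so there are none.

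On the other hand, each cylinder of $\cD$ has area bounded below, and so overlaps some cylinder of $\cC_n$. As they do not cross, the two are equal. Thus $\cD\subset\cC_n$, and minimality shows that $\tau_n$ is a multiple of $\sigma$. So for all large $n$ the shape of $\tau_n$ is that of $\sigma$ on $Z$, a contradiction.
\end{proof}

\section{Tame subspaces}\label{S:tame}

Fix $\cM$, and let $S$ be the union of the shapes of its minimal twists. This set is finite by Theorem \ref{T:shapes}. An \emph{$S$-twist} is a twist, on any surface, whose shape is contained in $S$.

\begin{defn}
Let $X$ be a translation surface, possibly disconnected. A subspace $T\subset H^1(X)$ is \emph{tame} on $X$ if the standard twist of each cylinder direction is a sum of $S$-twists in that direction that belong to $T$.
\end{defn}

Tameness is preserved by $GL^+(2,\bR)$, and by restriction to a component.

\begin{cor}\label{C:tame}
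For every $X\in\cM$, the space $T_X$ is tame on $X$.
\end{cor}

\begin{proof}
Divide the cylinders in a given direction into classes of $\cM$-parallel cylinders. By Theorem \ref{T:CDT}, the standard twist of a class $\cC$ lies in the polyhedral cone $T_X\cap\{\sum_{C\in\cC}t_C\gamma_C^*:t_C\geq0\}$. It is therefore a sum of twists on extreme rays. Any such twist $\tau$ is minimal: if $\tau'\in T_X$ involves only cylinders in the support of $\tau$, then $\tau\pm\e\tau'$ lies in the cone for small $\e$, so $\tau'\in\bR\tau$.
\end{proof}

\begin{prop}\label{P:limit}
Suppose that $X_n\to Y$ and that $T_n$ is tame on $X_n$. Set $L_n=\iota_n^{-1}(T_n)$. Then, after passing to a subsequence, $\bigcap_nL_n$ is tame on $Y$.
\end{prop}

\begin{proof}
Pass to a subsequence for which $E=\bigcap_nL_n$ has the largest possible dimension. Then any vector that lies in infinitely many $L_n$ lies in $E$.

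Let $C^1,\dots,C^k$ be the cylinders on $Y$ in some direction $\theta$. Their continuations $C_n^i$ may have several directions, all tending to $\theta$. Write the standard twist of each of these directions as a sum of $S$-twists in $T_n$. By Carath\'eodory's theorem we may use a bounded number of summands. Keep only those whose support contains some $C_n^i$. The coefficients of $C_n^i$ in these summands add up to its height, which converges to $h_{C^i}$. Within a summand, ratios of coefficients lie in $S$. So along a subsequence the coefficients of each summand either all tend to zero or all have positive finite limits.

Consider a summand of the second kind. Each cylinder in its support has height at least its coefficient, circumference comparable to that of some $C_n^i$, and direction tending to $\theta$. By Lemma \ref{L:cyl}, along a subsequence it is one of the $C_n^i$. The summand is thus $\iota_n\tau_n$, where the $\tau_n\in L_n$ are twists on $Y$ converging to a twist $\tau$. Because $S$ is finite, $\tau$ is an $S$-twist and $\tau_n$ is eventually a multiple of $\tau$. Hence $\tau\in E$. The twists $\tau$ obtained in this way add up to $\sum_ih_{C^i}\gamma_{C^i}^*$.
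\end{proof}

\begin{prop}\label{P:periods}
If $T$ is tame on $Y=(Y,\omega,\Sigma)$, then $[\omega]\in T_\bC$.
\end{prop}

\begin{proof}
By rotation invariance it suffices to show that $[\Im\omega]\in T$.

We first find nearly horizontal cylinders that nearly fill $Y$. Cut a short horizontal slit in each component, all of the same length and away from $\Sigma$. Reglue the slits cyclically and mark their endpoints. The resulting surface $\hat Y$ is connected, the slits have become horizontal saddle connections, and the construction commutes with $u_s$. By Theorem \ref{T:SW}, some sequence $u_{s_m}\hat Y$ converges to a horizontally periodic surface. By Lemma \ref{L:cross}, for large $m$ the continuations of its horizontal cylinders are pairwise disjoint and miss the slits. Each is therefore contained in a cylinder on $u_{s_m}Y$. Let $\cA_m$ be the set of these cylinders on $u_{s_m}Y$. It has bounded size, and the area it fails to cover tends to zero. Moreover:
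\begin{enumerate}
\item[$(*)$] On $u_{s_m}Y$, the members of $\cA_m$ have bounded circumference, height bounded below, and slope tending to $0$.
\end{enumerate}
Now view them as cylinders on $Y$. The vertical parts of their holonomies are unchanged by $u_s$, and so tend to $0$, while circumferences on $Y$ are bounded below. So, suitably oriented, their directions on $Y$ tend to $0$.

For each direction on $Y$ that occurs in $\cA_m$, write the standard twist as a sum of $S$-twists in $T$, and keep those whose support meets $\cA_m$. Let $\tau_m=\sum t_C\gamma_C^*\in T$ be the sum of everything kept. Then $0<t_C\leq h_C$, with equality for $C\in\cA_m$. Every cylinder in this sum is parallel to a member of $\cA_m$ and at most $\max S$ times as long. The same is true on $u_{s_m}Y$. By $(*)$ and Lemma \ref{L:cross}, for large $m$ each member of $\cA_m$ is disjoint from all other cylinders in the sum.

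Thus $\tau_m$ is represented by a uniformly bounded form that equals $\Im(e^{-i\theta_C}\omega)$ on each $C\in\cA_m$. These forms converge to $\Im\omega$ in $L^1$. Triangulate $Y$ by saddle connections. On each triangle the primitives of the forms, normalized at a vertex, are uniformly Lipschitz, so by Arzel\`a-Ascoli they converge uniformly to a primitive of $\Im\omega$. Hence $\tau_m\to[\Im\omega]$ in $H^1(Y)$, and $[\Im\omega]\in T$.
\end{proof}

\section{Boundary}\label{S:boundary}

\subsection{Local structure}

\begin{prop}\label{P:constant}
If $X_n\in\cM$ converges to $Y$, then $L_n$ has a constant subsequence.
\end{prop}

\begin{proof}
We may assume $L_n\to L$ in a Grassmannian of $H^1(Y)$. Given $\xi\in L\cap B$, choose $\xi_n\in L_n$ converging to $\xi$. The surfaces $X_n+\xi_n$ of Lemma \ref{L:deform} lie in $\cM$ and converge to $Y+\xi$, and they give the same spaces $L_n$. By Corollary \ref{C:tame} and Propositions \ref{P:limit} and \ref{P:periods}, we have $[\omega]+\xi\in(L_n)_\bC$ along a subsequence. Apply this to $\xi=0$ and then to each element of a basis of $L$ in $B$. We obtain a subsequence with $L\subset L_n$, and these spaces have the same dimension.
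\end{proof}

Call $L\subset H^1(Y)$ a \emph{limit space} at $Y$ if some sequence in $\cM$ converges to $Y$ with $L_n=L$ for all $n$. By Propositions \ref{P:limit} and \ref{P:periods}, a limit space is tame on $Y$ and satisfies $[\omega]\in L_\bC$. Fix a boundary stratum $\cH'$, and let $\cN$ be the set of pairs $(Y,L)$ with $Y\in\cH'$ and $L$ a limit space at $Y$.

\begin{prop}\label{P:local}
The set $\cN$ is a manifold, properly immersed in $\cH'$. Its connected components are affine invariant submanifolds, and its tangent space at $(Y,L)$ is $L$.
\end{prop}

\begin{proof}
Fix $Y\in\cH'$, and let $\cL$ be the possibly empty set of limit spaces at $Y$. Suppose that $\xi_k\to0$ and that $L^k$ is a limit space at $Y+\xi_k$. Lemma \ref{L:deform}(2) gives a sequence in $\cM$ converging to $Y$ whose associated spaces are the $L^k$. By Proposition \ref{P:constant}, some subsequence of the $L^k$ is constant, and its value is in $\cL$. It follows that $\cL$ is finite, and that for small $\xi$ every limit space at $Y+\xi$ belongs to $\cL$.

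If $L\in\cL$ is a limit space at $Y+\xi$, then both $[\omega]$ and $[\omega]+\xi$ lie in $L_\bC$, so $\xi\in L_\bC$. Conversely, if $L\in\cL$ and $\xi\in L_\bC\cap B$, then $L$ is a limit space at $Y+\xi$ by Lemma \ref{L:deform}(1). So over a neighborhood of $Y$, the set $\cN$ is in period coordinates the disjoint union of the finitely many subspaces $L_\bC$, $L\in\cL$.
\end{proof}

\subsection{Global boundary}

\begin{prop}\label{P:global}
The manifold $\cN$ has finitely many connected components.
\end{prop}

\begin{proof}
By properness, it suffices to find one compact subset of $\cH'$ that meets the image of every component $\cN_0$. Say that $\cH'$ has complex dimension $d$ and that its surfaces have $k$ components. Start at a point of $\cN_0$ with total area $1$.

Every component of a surface contains a cylinder, by Theorem \ref{T:SW}. For $j=1,\dots,k$ in turn, use tameness to choose an $S$-twist, tangent to $\cN_0$, that involves a cylinder on the $j$-th component. Stretch along it until that cylinder has gained area $1$. The support has at most $d$ cylinders, and each gains area at most $(\max S)^2$. We end at a point of $\cN_0$ where all components have area between $1$ and $1+kd(\max S)^2$. Rotate it so that there are no horizontal saddle connections. By Theorem \ref{T:MinW} with $\e<1/k$, some $u_s$ takes all $k$ components at once into compact sets that do not depend on $\cN_0$.
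\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, first part]
Let the $\cN_i$ be the components of the manifolds $\cN$, over all boundary strata. There are finitely many, by Lemma \ref{L:inj} and Proposition \ref{P:global}. If $X_n\in\cM$ converges to $Y$, then Proposition \ref{P:constant}, applied to subsequences, shows that all but finitely many $L_n$ are limit spaces at $Y$. So the $\cN_i$ cover $\partial\cM$, and Proposition \ref{P:local} identifies the tangent spaces of their branches with the limit spaces.
\end{proof}

\subsection{Projection to a component}
Here we use the theorem of Eskin-Mirzakhani-Mohammadi \cite{EM,EMM}: in a stratum of connected surfaces, every closed $GL^+(2,\bR)$ invariant set is a union of finitely many affine invariant submanifolds.

\begin{proof}[Proof of Theorem \ref{T:main}, second part]
Let $L$ be a limit space at $Y$, and let $\cN_0$ be the component of $\cN$ containing $(Y,L)$. The dimension $e$ of $\pi_*L'$ is the same for all $(Y',L')\in\cN_0$. Let $F$ be the closure of $\pi(\cN_0)$ in its stratum.

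Any $W\in F$ is a limit of surfaces $\pi(Y_m)$ with $(Y_m,L^m)\in\cN_0$, and $\pi_*L^m$ is tame on $\pi(Y_m)$. By Propositions \ref{P:limit} and \ref{P:periods}, the periods of $W$ lie in $(\pi_*L^m)_\bC$ for infinitely many $m$. Over a given period chart $\pi_*L'$ takes only countably many values, since it is locally constant on $\cN_0$. So $F$ is locally covered by countably many subspaces of dimension $e$. It is therefore a finite union of affine invariant submanifolds of dimension at most $e$. But $F$ contains a neighborhood of $\pi(Y)$ in the $e$-dimensional space $(\pi_*L)_\bC$. This neighborhood must lie in a branch of one of these submanifolds, whose tangent space is then $\pi_*L$.
\end{proof}

\section{Basic boundary theory for strata}\label{S:basic}

For small $\delta>0$, let $K_\delta\subset Y$ be the complement of the open $\delta$-balls about the points of $\Sigma$.

\begin{proof}[Proof of Lemma \ref{L:inj}]
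Fix $\delta$. Under Poincar\'e duality, $\iota_n$ becomes the map $H_1(K_\delta)\to H_1(X_n\setminus\Sigma_n)$ induced by $g_n$. By the exact sequence of the pair, this is injective if every component $P$ of $X_n\setminus g_n(K_\delta)$ contains a marked point.

Suppose that $n$ is large and $P$ contains none. Along each boundary circle of $P$, the tangent direction turns through the cone angle of the corresponding point of $\Sigma$, which is positive. By Poincar\'e-Hopf $\chi(P)>0$, so $P$ is a flat disc. Adding the adjacent collar in $g_n(K_\delta\setminus K_{2\delta})$ gives a larger flat disc without marked points, so the injectivity radius on $P$ is at least $\delta/2$. But the image of $g_n$ meets $P$ only in an annulus. This contradicts Definition \ref{D:converge}(b).

For the last claim, a bound on $\dim H^1(Y)$ bounds the number of components, their genera, and the number of marked points.
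\end{proof}

\begin{proof}[Proof of Lemma \ref{L:deform}]
We use the standard device of adding a closed form. Choose smooth closed forms $\eta_\xi$ that represent the classes $\xi\in H^1(Y)_\bC$, depend linearly on $\xi$, and are supported in a fixed $K_\delta$. Take $B$ so small that $|\eta_\xi|<1/4$ pointwise for $\xi\in B$. A closed complex form that maps each tangent plane isomorphically to $\bC$, preserving orientation, defines a translation structure by integration. So we may set
$$Y+\xi=(Y,\ \omega+\eta_\xi,\ \Sigma),\qquad X_n+\xi=(X_n,\ \omega_n+(g_n)_*\eta_\xi,\ \Sigma_n),$$
the latter for large $n$. Nothing changes near the marked points, so the strata are unchanged, and the periods are as claimed. For $X_n+\xi_n\to Y+\xi$, condition (a) is immediate. Condition (b) holds because the metric changes only on $g_n(K_\delta)$, which is a definite distance from the complement of the image of $g_n$.

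For (2), choose $n(k)$ so that the removed discs have diameter less than $1/k$, the pulled back form is within $1/k$ of $\omega+\eta_{\xi_k}$ on $K_{1/k}$, and the injectivity radius off the image is less than $1/k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:cyl}]
We claim that for each $r>0$ there is a $\delta$ such that, for large $n$, every simple closed geodesic $\gamma\subset X_n$ along which the injectivity radius is at least $r$ lies in $g_n(K_\delta)$. Choose $\delta$ so that the circles bounding $K_\delta$ have length less than $r/4$. For large $n$ their images have length less than $r/2$, and by condition (b) the disc of radius $r/2$ about any point of $\gamma$ lies in the image of $g_n$. The circles are essential in $Y\setminus\Sigma$, so their images fit in no such disc, and hence miss $\gamma$. Nor can $g_n^{-1}(\gamma)$ lie inside one of the circles. If it did, $\gamma$ would be null-homologous or homologous up to sign to the image of that circle, and its holonomy would be shorter than $r$. This proves the claim.

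On a fixed $K_\delta$, the developing maps of $\omega$ and $g_n^*\omega_n$ have uniformly close derivatives. So a flat annulus in $K_\delta$ for either structure, with circumference bounded above and below and height bounded below, contains a homotopic flat annulus for the other whose holonomy and height differ by $o(1)$. Applying this to compact subannuli of $C$ produces the continuation $C_n$, with $\liminf h_{C_n}\geq h_C$.

Now let $C_n$ be as in (2), and let $r$ be small. By the claim, the part of $C_n$ at distance at least $r$ from its boundary lies in $g_n(K_\delta)$. It therefore gives a flat annulus on $Y$ of bounded circumference and of height at least $h_{C_n}-2r-o(1)$. Only finitely many cylinders on $Y$ have bounded circumference, so along a subsequence these annuli lie in one cylinder $C$, whose continuation is $C_n$. This proves (2). Letting $r\to0$ gives $\limsup h_{C_n}\leq h_C$, which completes the proof of (1).
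\end{proof}

\end{document}
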